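\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Bnd}{Bnd}

\begin{document}

\title{A short proof of the classification of\\ finite-dimensional linear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two real linear flows are topologically orbit equivalent exactly when their stable and unstable dimensions agree and their central generators are similar up to a positive factor. This theorem of Kuiper and Ladis is given a short, self-contained proof, in the strong form of Berger and Wynne that imposes no continuity on the time change. The sizes of the Jordan blocks are recovered by counting the sign changes of a polynomial, and the frequencies by confining a plane curve to a half-plane. A separate brief argument yields the smooth classification.
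\end{abstract}
\hspace*{6.6mm}{\small {\bf Keywords.} Linear flow, orbit equivalence, Jordan block, sign change.}

\noindent
\hspace*{6.6mm}{\small {\bf MSC2020.} 34A30, 34C41, 37C15.}

\section{Introduction}

Each linear operator $A^{\Phi}$ on a finite-dimensional real normed space $X$ generates a {\bf linear flow} $\Phi$, with time-$t$ maps $\Phi_t=e^{tA^{\Phi}}$. The classification problem asks when two such flows, $\Phi$ on $X$ and $\Psi$ on $Y$, have the same phase portrait. In the terminology of \cite{BW}, $\Phi$ is $(h,\tau)$-{\bf related} to $\Psi$ if $h:X\to Y$ is a homeomorphism and $\tau=(\tau_x)_{x\in X}$ is a family of strictly increasing functions $\R\to\R$ with
\begin{equation}\label{rel}
h(\Phi_t x)=\Psi_{\tau_x(t)}h(x)\quad\forall t\in\R,\ x\in X .
\end{equation}
Nothing else is asked of $\tau$, which may be discontinuous in $t$ as well as in $x$. The flows are $C^0$-{\bf orbit equivalent} if such a pair $(h,\tau)$ exists, and $C^0$-{\bf flow equivalent} if one can take $\tau_x(t)=\alpha t$ with a single constant $\alpha>0$. The prefix $C^0$ becomes $C^1$ when $h$ is a $C^1$-diffeomorphism, and ``linearly'' when $h$ is linear.

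The eigenvalues of $A^{\Phi}$ with negative, zero, and positive real part give rise to the invariant splitting $X=X_{\sf S}\oplus X_{\sf C}\oplus X_{\sf U}$ into stable, central, and unstable subspaces. Write $\Phi_{\sf S},\Phi_{\sf C},\Phi_{\sf U}$ for the restrictions of $\Phi$ to these, and use the same notation for $\Psi$ and $Y$. The subject of this article is the {\bf topological classification theorem}, in the form of \cite[Thm.~1.1]{BW}.

\begin{theorem}\label{top}
For linear flows $\Phi$ on $X$ and $\Psi$ on $Y$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ and $\Psi$ are $C^0$-orbit equivalent;
\item $\Phi$ and $\Psi$ are $C^0$-flow equivalent;
\item $\Phi_{\sf S}\times\Phi_{\sf U}$ is $C^0$-flow equivalent to $\Psi_{\sf S}\times\Psi_{\sf U}$, and $\Phi_{\sf C}$ is linearly flow equivalent to $\Psi_{\sf C}$;
\item $\dim X_{\sf S}=\dim Y_{\sf S}$, $\dim X_{\sf U}=\dim Y_{\sf U}$, and $A^{\Phi_{\sf C}}$ is similar to $\alpha A^{\Psi_{\sf C}}$ for some $\alpha\in\R^+$.
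\end{enumerate}
\end{theorem}

\noindent
Its companion is the {\bf smooth classification theorem} \cite[Thm.~1.2]{BW}.

\begin{theorem}\label{smooth}
For linear flows $\Phi$ and $\Psi$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ and $\Psi$ are $C^1$-orbit equivalent;
\item $\Phi$ and $\Psi$ are $C^1$-flow equivalent;
\item $\Phi$ and $\Psi$ are linearly flow equivalent;
\item $A^{\Phi}$ is similar to $\alpha A^{\Psi}$ for some $\alpha\in\R^+$.
\end{enumerate}
\end{theorem}

Theorem \ref{top} goes back to Kuiper \cite{Kuiper} and Ladis \cite{Ladis}. He \cite{He} reworked Kuiper's argument for conjugacies, and Berger and Wynne \cite{BW} gave a long but elementary proof of the full statement. All the difficulty lies in (i)$\Rightarrow$(iv), where the sizes and the frequencies of the central Jordan blocks have to be read off from the oriented orbits alone. Here each of these two tasks is settled by one observation.

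First, a central Jordan block of size $k+1$ has orbits that, up to rotation, shuttle $k$ times along any prescribed segment of eigenvectors. The leading coordinate of a smaller block cannot keep up with this, because a polynomial of low degree has few zeros. Only the order of events matters in this count, so the time change does no harm. Second, two bounded orbits that start close together stay close forever. Their images under $h$ therefore wind at the same rate, and this forces $h$ to multiply all periods by the same factor.

Apart from calculus and linear algebra, the only outside result needed is Brouwer's {\bf invariance of dimension}: $\R^m$ and $\R^n$ are homeomorphic only if $m=n$ \cite[Thm.~2.26]{Hatcher}.

Section \ref{secorb} normalizes $h$ and $\tau$. The two observations are made precise in Sections \ref{secosc} and \ref{secbnd}. Section \ref{secproof} deduces both theorems and then compares the argument with earlier ones, and Section \ref{seccom} treats complex flows. As usual, $\N$, $\N_0$, and $\R^+$ stand for the positive integers, the non-negative integers, and the positive reals.

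\section{Orbit equivalence}\label{secorb}

Let $\Fix\Phi=\ker A^{\Phi}$ be the space of fixed points of $\Phi$, let $\Bnd\Phi$ be the union of its bounded orbits, and let $\Per_T\Phi=\{x\in X:\Phi_Tx=x\}$ for $T\in\R^+$. The following routine normalization is stated in \cite{BW}; a proof is included for completeness.

\begin{lem}\label{norm}
If $\Phi$ is $(h,\tau)$-related to $\Psi$, then $h(\Fix\Phi)=\Fix\Psi$. After translating $h$ and modifying $\tau$, one may assume that $h(0)=0$ and that every $\tau_x$ is an increasing homeomorphism of $\R$ with $\tau_x(0)=0$.
\end{lem}

\begin{proof}
The set $G_x=\{s\in\R:\Psi_sh(x)=h(x)\}$ is a closed subgroup of $\R$, so it is discrete unless $h(x)$ is fixed. If $x$ is fixed, then $G_x$ contains the uncountable set $\tau_x(\R)$, and hence $h(x)$ is fixed. The converse follows from (\ref{rel}) since $h$ is injective. In particular $h(0)$ is fixed, so $h$ may be replaced by $h-h(0)$.

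For fixed $x$, take $\tau_x(t)=t$. For any other $x$, the group $G_x$ is discrete. It contains $\tau_x(0)$, and it contains all one-sided jumps of $\tau_x$, because $t\mapsto\Psi_{\tau_x(t)}h(x)$ is continuous. So the monotone function $\tau_x$ has finitely many jumps in each bounded interval. Subtract from it the $G_x$-valued step function with the same jumps and the same value at $0$. This preserves (\ref{rel}), and the new $\tau_x$ is continuous, strictly increasing, and zero at $0$. If it had a finite limit $s$ as $t\to+\infty$ or $t\to-\infty$, then $\Phi_tx$ would converge to $h^{-1}(\Psi_sh(x))$. The limit of an orbit is a fixed point, so $\Psi_sh(x)$, and with it $h(x)$, would be fixed. This is not the case, so $\tau_x$ is onto.
\end{proof}

This normalization is in force from now on. It makes the situation symmetric, since $h^{-1}$ and the functions $\tau_x^{-1}$ relate $\Psi$ to $\Phi$. Recall that $x\in X_{\sf S}$ if and only if $\Phi_tx\to0$ as $t\to+\infty$, and likewise for $X_{\sf U}$ and $t\to-\infty$. Also, $h$ and $h^{-1}$ map bounded sets to bounded sets. Hence
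\begin{equation}\label{basic}
h(X_{\sf S})=Y_{\sf S},\qquad h(X_{\sf U})=Y_{\sf U},\qquad h(\Bnd\Phi)=\Bnd\Psi .
\end{equation}

\section{Oscillations of linear flows}\label{secosc}

It is convenient to express the real Jordan normal form in terms of polynomials. The space $X_{\sf C}$ is a direct sum of invariant subspaces, called {\bf blocks}, each with a {\bf frequency} $a\ge0$ and a {\bf degree} $d\in\N_0$. Such a block is identified with the space of polynomials $p(\xi)$ of degree at most $d$, with real coefficients if $a=0$ and complex ones if $a>0$, on which
\begin{equation}\label{model}
(\Phi_tp)(\xi)=e^{\imath at}p(\xi+t).
\end{equation}
Indeed, the generator $\imath a+{\rm d}/{\rm d}\xi$ is a Jordan block of size $d+1$ in the basis $\xi^j/j!$. Fix such decompositions for $\Phi$ and $\Psi$. For $k\in\N_0$, let
$$
X_k=\text{the sum of the spaces of constants in all blocks of degree at least }k ,
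$$
and define $Y_k$ in the same way. Note that $X_0=\Bnd\Phi$, and that $\Fix\Phi$ is the sum of the spaces of constants in the blocks of frequency $0$.

Each block of $\Psi$ has a {\bf leading coordinate} $\ell:Y\to\C$, given by $\ell(y)=p_y(0)$, where $p_y$ is the component of $y$ in that block. If the block has frequency $b$, then
\begin{equation}\label{lead}
\ell(\Psi_sy)=e^{\imath bs}p_y(s)\quad\forall s\in\R,\ y\in Y ,
\end{equation}
and $p_y$ is constant for $y\in Y_0$. A point of $Y_0$ lies in $Y_k$ precisely if the leading coordinates of all blocks of degree less than $k$ vanish there. It is fixed precisely if those of all blocks of positive frequency vanish there.

\begin{theorem}\label{sizes}
If $\Phi$ is $(h,\tau)$-related to $\Psi$, then $h(X_k)=Y_k$ for every $k\in\N_0$.
\end{theorem}

\noindent
The proof uses orbits that drift slowly along a line in $X_k$, following a prescribed polynomial.

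\begin{lem}\label{drift}
Let $g:X\to\R$ be continuous, and constant along each bounded orbit. Given $u,v\in X_k$ and a real polynomial $q$ of degree at most $k$, there are points $x_n\in X$ with
$$
\lim\nolimits_{n\to\infty}g(\Phi_{ns}x_n)=g\bigl(u+q(s)(v-u)\bigr)\quad\forall s\in\R .
$$
\end{lem}

\begin{proof}
Define $x_n\in X_{\sf C}$, block by block, as $x_n(\xi)=u+q(\xi/n)(v-u)$. This is legitimate because $u$ and $v$ have no components in blocks of degree less than $k$. Fix $s$, and let $z=u+q(s)(v-u)\in X_0$. By (\ref{model}), the component of $\Phi_{ns}x_n-\Phi_{ns}z$ in a block of frequency $a$ is that of $v-u$ multiplied by
$$
e^{\imath ans}\bigl(q(s+\xi/n)-q(s)\bigr),
$$
a polynomial in $\xi$ whose coefficients tend to $0$. Thus $\Phi_{ns}x_n-\Phi_{ns}z\to0$. The orbit of $z$ is bounded, $g$ equals $g(z)$ on it, and $g$ is uniformly continuous on bounded sets. Hence $g(\Phi_{ns}x_n)\to g(z)$.
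\end{proof}

Say that a function $\R\to\R$ {\bf changes sign $m$ times} if it takes non-zero values of alternating signs at some points $t_0<\dots<t_m$. A polynomial that does so has degree at least $m$. If a pointwise limit of functions does so, then so do almost all terms of the sequence.

\begin{proof}[Proof of Theorem \ref{sizes}]
The case $k=0$ is contained in (\ref{basic}), so let $k\ge1$. By symmetry it suffices to show that $h(X_k)\subset Y_k$. Since $h(X_k)\subset Y_0$, this means that $\ell\circ h$ vanishes on $X_k$ whenever $\ell$ is the leading coordinate of a block of $\Psi$ of degree less than $k$. Let $b$ be the frequency of that block, and put
$$
F=\ell,\ \ r=1\quad\text{if }b=0;\qquad\qquad F=|\ell|^2,\ \ r=2\quad\text{if }b>0 .
$$
By (\ref{lead}), $s\mapsto F(\Psi_sy)$ is a real polynomial of degree less than $rk$, and it is constant if $y\in Y_0$. Therefore $g=F\circ h$ is constant along each bounded orbit of $\Phi$. Moreover, since $\tau_x$ is strictly increasing, no function $t\mapsto g(\Phi_tx)-c$ with $x\in X$ and $c\in\R$ changes sign $rk$ times.

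Let $q$ be the polynomial of degree at most $k$ whose values at $0,1,\ldots,k$ are alternately $0$ and $1$. By Lemma \ref{drift}, for all $u,v\in X_k$ and $c\in\R$,
\begin{equation}\label{osc}
s\mapsto g\bigl(u+q(s)(v-u)\bigr)-c\quad\text{does not change sign $rk$ times.}
\end{equation}
Here the point $u+q(s)(v-u)$ alternates between $u$ and $v$ at $s=0,1,\ldots,k$. Between any two consecutive visits it passes through the whole segment joining $u$ to $v$.

Let $b=0$. If $g(u)<c<g(v)$, then the function in (\ref{osc}) changes sign $k$ times, which is excluded. So $g$ is constant on $X_k$, with value $g(0)=0$.

Let $b>0$, and suppose that $g(x)>0$ for some $x\in X_k$. The closed set
$$
K=\{u\in X_k:g(u)\ge g(x)\}
$$
is convex. For if $u,v\in K$ and $g(w)<c<g(x)$ for some $w$ between $u$ and $v$, then the function in (\ref{osc}) changes sign $2k$ times. Since $K$ contains the orbit of $x$, it also contains the mean
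$$
\overline{x}=\lim\nolimits_{T\to+\infty}\frac1T\int_0^T\Phi_tx\,{\rm d}t .
$$
This mean is the part of $x$ in the blocks of frequency $0$, so it is fixed. But then $h(\overline{x})$ is fixed as well, and $b>0$ gives $g(\overline{x})=0$, contradicting $\overline{x}\in K$. Hence $g=0$ on $X_k$ in this case too.
\end{proof}

\section{Bounded orbits of linear flows}\label{secbnd}

The aim of this section is to show that an orbit equivalence rescales all periods by one common factor.

\begin{theorem}\label{periods}
If $\Phi$ is $(h,\tau)$-related to $\Psi$, then there is an $\alpha\in\R^+$ such that $h(\Per_T\Phi)=\Per_{\alpha T}\Psi$ for every $T\in\R^+$.
\end{theorem}

\noindent
The key is to compare the time changes along all bounded orbits, periodic or not.

\begin{lem}\label{wind}
If $\Phi$ is $(h,\tau)$-related to $\Psi$, then $\tau_{z}-\tau_{x}$ is bounded on $\R$ for all $x,z\in\Bnd\Phi\setminus\Fix\Phi$.
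\end{lem}

\begin{proof}
The set $\Bnd\Phi\setminus\Fix\Phi$ has the form $\R^m\times(\C^n\setminus\{0\})$, so it is connected. It therefore suffices to fix $x$ and consider $z$ close to $x$. As $h(x)$ lies in $Y_0$ and is not fixed, there is a block of $\Psi$ of frequency $b>0$ whose leading coordinate $\ell$ does not vanish at $h(x)$. With $f=\ell\circ h$, (\ref{rel}) and (\ref{lead}) give
$$
f(\Phi_tz)=e^{\imath b\tau_z(t)}f(z)\quad\forall t\in\R,\ z\in\Bnd\Phi .
$$
The operators $\Phi_t$ are uniformly bounded on $\Bnd\Phi$, and $f$ is uniformly continuous on bounded sets. So if $z\in\Bnd\Phi$ is close enough to $x$, then $|f(\Phi_tz)-f(\Phi_tx)|<|f(x)|=|f(\Phi_tx)|$ for all $t$. In other words,
$$
\left|\frac{f(z)}{f(x)}\,e^{\imath b(\tau_z(t)-\tau_x(t))}-1\right|<1\quad\forall t\in\R .
$$
The curve $t\mapsto e^{\imath b(\tau_z(t)-\tau_x(t))}$ thus stays in an open half-plane bounded by a line through $0$. Since $\tau_z-\tau_x$ is continuous and vanishes at $0$, it follows that $|\tau_z-\tau_x|<\pi/b$.
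\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
By Lemma \ref{norm}, $h$ matches the fixed points of $\Phi$ with those of $\Psi$, and $\tau_x$ maps the group $\{t:\Phi_tx=x\}$ onto the group $\{s:\Psi_sh(x)=h(x)\}$. So $h$ also matches the non-fixed periodic points. Let $x$ be such a point, and let $T_x$ and $T_{h(x)}$ be the minimal periods of $x$ and $h(x)$. Then $\tau_x$ is an increasing bijection from $T_x\Z$ onto $T_{h(x)}\Z$ that fixes $0$, whence $\tau_x(nT_x)=nT_{h(x)}$ for all $n\in\Z$. By monotonicity,
$$
\lim\nolimits_{t\to+\infty}\tau_x(t)/t=T_{h(x)}/T_x .
$$
Lemma \ref{wind} shows that this limit does not depend on $x$. Call it $\alpha$, taking $\alpha=1$ if there is no such $x$. Then $T_{h(x)}=\alpha T_x$ always, and the theorem follows.
\end{proof}

\section{Proof of the classification theorems}\label{secproof}

\begin{proof}[Proof of Theorem \ref{top}]
To prove (i)$\Rightarrow$(iv), let $\Phi$ be $(h,\tau)$-related to $\Psi$. The stable and the unstable dimensions agree, by (\ref{basic}) and invariance of dimension. Take $\alpha$ from Theorem \ref{periods}. On replacing $\Psi$ by the flow generated by $\alpha A^{\Psi}$, one may assume that $\alpha=1$. Theorems \ref{sizes} and \ref{periods} then give
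\begin{equation}\label{both}
h\bigl(X_k\cap\Per_{2\pi/a}\Phi\bigr)=Y_k\cap\Per_{2\pi/a}\Psi\quad\forall k\in\N_0,\ a\in\R^+ .
\end{equation}
Let $m_k^{\Phi}(a)$ be the number of blocks of $\Phi$ with frequency $a$ and degree at least $k$. The space $X_k\cap\Per_{2\pi/a}\Phi$ is the sum of the spaces of constants in the blocks with degree at least $k$ and frequency in $a\N_0$. Its dimension is therefore $m_k^{\Phi}(0)+2\sum_{j\in\N}m_k^{\Phi}(ja)$. By (\ref{both}) and invariance of dimension, the finitely supported function $\delta=m_k^{\Phi}-m_k^{\Psi}$ satisfies
$$
\delta(0)+2\sum\nolimits_{j\in\N}\delta(ja)=0\quad\forall a\in\R^+ .
$$
Taking $a$ large shows that $\delta(0)=0$. If $\delta$ were not identically zero, the largest $a$ with $\delta(a)\ne0$ would violate the equation. So $m_k^{\Phi}=m_k^{\Psi}$ for every $k$. The number of blocks with frequency $a$ and degree exactly $k$ is $m_k^{\Phi}(a)-m_{k+1}^{\Phi}(a)$, so it is the same for both flows, and the central generators are similar.

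That (iv) implies (ii) and (iii) is classical; cf.\ \cite{Arnold}. Suppose first that $X=X_{\sf S}$, and use the norm $|x|=\int_0^{\infty}\|\Phi_tx\|\,{\rm d}t$. For $x\ne0$, the function $t\mapsto|\Phi_tx|$ decreases strictly from $+\infty$ to $0$, so it equals $1$ at a unique time $\theta(x)$. By strict monotonicity, $\theta$ is continuous and tends to $-\infty$ as $x\to0$. Also $\theta(\Phi_tx)=\theta(x)-t$. The maps
$$
x\mapsto e^{\theta(x)}\Phi_{\theta(x)}x\qquad\text{and}\qquad y\mapsto\Phi_{-\log|y|}\bigl(y/|y|\bigr),
$$
extended by $0\mapsto0$, are continuous and mutually inverse, and they conjugate $\Phi_t$ to multiplication by $e^{-t}$. Thus any two stable flows of the same dimension are conjugate. By time reversal, so are any two unstable ones.

Given (iv), there are consequently homeomorphisms $h_{\sf S}:X_{\sf S}\to Y_{\sf S}$ and $h_{\sf U}:X_{\sf U}\to Y_{\sf U}$, and a linear isomorphism $H:X_{\sf C}\to Y_{\sf C}$, each of which conjugates $\Phi_t$ to $\Psi_{\alpha t}$ on the relevant subspace. Now $h_{\sf S}\times H\times h_{\sf U}$ yields (ii), while $h_{\sf S}\times h_{\sf U}$ and $H$ yield (iii).

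Finally, (ii) is a special case of (i). If (iii) holds, then (\ref{basic}), applied to the two product flows, gives the equalities of dimensions in (iv). Differentiating the linear flow equivalence of $\Phi_{\sf C}$ and $\Psi_{\sf C}$ at $t=0$ gives the similarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate. Assume that $\Phi$ is $(h,\tau)$-related to $\Psi$ by a $C^1$-diffeomorphism $h$, and write $A=A^{\Phi}$, $B=A^{\Psi}$, $H=D_0h$. Since $h(\ker A)=\ker B$, differentiating $h$ and $h^{-1}$ at $0$ gives $H\ker A=\ker B$. So $HA$ and $BH$ both have kernel $\ker A$.

Let $x\notin\ker A$, so that $Bh(x)\ne0$. Letting $t\downarrow0$ in
$$
\frac{h(\Phi_tx)-h(x)}{t}=\frac{\tau_x(t)}{t}\cdot\frac{\Psi_{\tau_x(t)}h(x)-h(x)}{\tau_x(t)}
$$
shows that $D_xh\,Ax$ is a non-negative multiple of $Bh(x)$. Replace $x$ by $\varepsilon x$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. As $HAx$ and $BHx$ are non-zero, it follows that $HAx=c(x)BHx$ with some $c(x)\in\R^+$.

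The function $c$ is unchanged when $x$ is rescaled. If $x$ and $z$ are linearly independent vectors in a fixed complement of $\ker A$, then $BHx$ and $BHz$ are independent, and comparing coefficients gives $c(x)=c(x+z)=c(z)$. So $c$ is constant on the non-zero vectors of that complement, and
\begin{equation}\label{deriv}
HA=\alpha BH\quad\text{for some }\alpha\in\R^+ ,
\end{equation}
where $\alpha$ is arbitrary if $A=0$. This proves (iv).
\end{proof}

The rest of this section compares these proofs with earlier ones. The descriptions of \cite{Kuiper} and \cite{Ladis} rely on the accounts in \cite{BW,He}, and results of \cite{BW} are numbered as in its arXiv version.

The overall plan is inherited. One shows that $h$ respects the spaces $X_k$ and the spaces of periodic points, and then counts dimensions, working down from the highest frequency. This is how \cite{He}, following Kuiper, and \cite{BW} both proceed. The statements of Theorems \ref{sizes} and \ref{periods} are implicit in \cite[Secs.~3--4]{BW}. What is new here, to the author's knowledge, is the way they are proved.

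The idea of detecting Jordan blocks through orbits that pass close to two given points is due to Kuiper; Ladis uses the related notion of prolongation. A single passage singles out about half of each block. To reach $X_k$, both \cite{He} and \cite{BW} therefore iterate two halving operations according to the binary digits of $k$. Each halving is computed by inverting a matrix of reciprocal factorials, which \cite{He} does by a polynomial argument. One must also know that the operations respect direct sums. Berger and Wynne point out that this is a gap in \cite{Kuiper,Ladis}, and they close it by introducing uniform and non-uniform cores and proving that these coincide for linear flows. The proof of Theorem \ref{sizes} counts many passages of one orbit instead. It needs no iteration, no such matrices, and no statement about products.

For conjugacies, the only case treated in \cite{He}, Theorem \ref{periods} is trivial. For orbit equivalences, \cite[Sec.~4]{BW} sorts the frequencies into rational classes and handles each class by means of a height function. It then compares different classes through a five-step study of lattices and maps of the $2$-torus \cite[Lem.~4.7]{BW}, which also repairs the corresponding step of \cite{Ladis}. Lemma \ref{wind} replaces all of this and makes no reference to the arithmetic of the frequencies. Its proof is the winding-number estimate familiar from Rouch\'e's theorem, used in the spirit of Schwartzman's asymptotic cycles \cite{Sch}. It shares with \cite[Lem.~4.7]{BW} the idea of spreading a locally constant quantity over a connected set of bounded orbits.

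The proof of Theorem \ref{smooth} keeps two ingredients of \cite[Sec.~5]{BW}, namely rescaling at the origin and the fact that pointwise proportional operators with a common kernel are proportional. Differentiating in $t$ before rescaling makes it independent of Theorem \ref{top}. It also shows that $D_0h$ is itself a linear flow equivalence. In particular $D_0h$ always maps $X_{\sf C}$ onto $Y_{\sf C}$, so the contrary case, for which \cite{BW} makes allowance, does not arise.

\section{Equivalence of complex linear flows}\label{seccom}

The complex versions of both theorems \cite[Thms.~6.1 and 6.2]{BW} need no further work. For complex spaces, a $C^1$-diffeomorphism is understood to have $\C$-linear derivatives.

\begin{theorem}
Let $\Phi$ and $\Psi$ be $\C$-linear flows on finite-dimensional complex normed spaces. Then Theorem \ref{top} holds with ``linearly'' and ``similar'' understood over $\R$, and Theorem \ref{smooth} holds with these words understood over $\C$.
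\end{theorem}

\begin{proof}
Regard both spaces as real. This does not affect $C^0$-equivalence or the splitting into stable, central, and unstable subspaces, and it doubles all dimensions. The first assertion is thus a case of Theorem \ref{top}. For the second, only (i)$\Rightarrow$(iv) needs proof, and it follows from (\ref{deriv}) because $H=D_0h$ is $\C$-linear.
\end{proof}

\end{document}
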